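\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}

\begin{document}
\title{Opportunistic Dissent: The Learning-Rate Region of a Social Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agents on a network receive private signals about a fixed state in every period. They can inform one another only through their actions, so passing on information means risking a mistake. Earlier work bounds the exponential rate at which the slowest agent learns. This paper determines which vectors of rates, one for each agent, coordinated strategies can achieve, on any strongly connected network with finitely many states and signals. For conditionally independent signals, the region is given by explicit inequalities in the agents' Hoeffding tradeoff functions, for any set of actions. For arbitrarily correlated signals, it is given by a finite recursion when there are infinitely many actions, and the largest common rate (the ``social learning barrier'') is given by a min-max formula for any set of actions. In both directions of the proof, a departure from consensus resembles an opportunistic detection rule. Unlike the common rate, the region depends strongly on the network. On a cycle, a contiguous half of the agents can learn at a rate proportional to the population while the others keep the rate they would have alone. If the two halves alternate, the rate of the faster half stays bounded.
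\end{abstract}

\section{Introduction}

The subject of this paper is a group of $n$ agents who try to identify an unknown state. In every period each agent receives a private signal, sees the past actions of her neighbors in a network, and takes an action. She makes a mistake if the action does not match the state, and she learns at rate $r$ if her probability of a mistake in period $t$ is at most $e^{-rt+o(t)}$. We ask which vectors $(r_1,\ldots,r_n)$ can be achieved when the strategies are designed jointly, and we call the set of these vectors the \emph{learning-rate region}.

The question arises because an action serves two purposes. An agent who is almost always right repeats the same action, and so tells her neighbors almost nothing about her new signals. Brandl \cite{brandl} showed that this conflict bounds the rate of the slowest agent, and observed that some agents can therefore be fast only at the expense of others. To our knowledge the size of that expense has not been determined. Neither has the exact bound on the slowest agent when signals are correlated.

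Our approach has parallels with the opportunistic detection rules (ODRs) of Zhang, Moustakides and Poor \cite{zmp}. We first review the two lines of work that meet here.

\subsection{Related Work}

\subsubsection{Opportunistic Detection}

An ODR may stop before its deadline, but only to declare the alternative hypothesis. In \cite{zmp} its false alarm exponent, miss exponent and stopping time are characterized jointly, extending the tradeoff of Hoeffding \cite{hoeffding} and Blahut \cite{blahut}. Achievability there rests on two-stage rules, whose long second stage is rarely reached under the alternative; see also \cite{lalitha}. The converse regards a bank of parallel ODRs as a signaling scheme for a channel with a cost-free input \cite{verdu}.

Both ideas, and the tradeoff region itself, have analogues here. In a social network the correct action is the cost-free input, and an agent who leaves a consensus on a state is making an early, one-sided decision against that state. Our converse extracts a bank of such rules from an arbitrary strategy profile. Our strategies attach to these rules a second stage, an exchange of data, which is reached rarely enough to be affordable.

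Tests in which each terminal examines its own empirical distribution go back to multiterminal hypothesis testing \cite{hk}, and formula (\ref{eq:barrier}) below has a form familiar from that setting. The way our agents draw conclusions from the silence of others is in the spirit of \cite{gp}.

\subsubsection{Learning from Repeated Actions}

Harel, Mossel, Strack and Tamuz \cite{hmst} showed that myopic Bayesian agents on a complete network learn at a rate bounded in $n$, because a wrong consensus can last a long time. Huang, Strack and Tamuz \cite{hst} proved such a bound for forward-looking agents on any strongly connected network.

The closest work is \cite{brandl}. Let $p_{\theta,j}$ be the law of the signal of agent $j$ in state $\theta$. Theorem 1 there states that, for any network, any strategies and any correlation across agents, some agent learns at rate at most
\begin{equation}\label{eq:bdd}
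r_{\rm bdd}=\min_{\theta\ne\theta'}\max_j D(p_{\theta'\!,j}\|p_{\theta,j}).
\end{equation}
Theorem 2 there states that this bound can be approached as $n\to\infty$ on strongly connected networks, if the signals are independent and identically distributed (i.i.d.) across agents. Our converse shares with \cite{hmst} and \cite{brandl} the device of following a wrong consensus until its first defection.

Recently Liu \cite{liu} showed, for two states, that agents who all observe one another learn faster in equilibrium than an isolated agent. For symmetric binary signals, that paper finds the exact rate for every group size and shows that no network improves it for everyone. Rospuskova \cite{rosp} also studies the gain from observing others on the complete network. These results concern a rate common to all agents.

\subsection{Overview of Results}

\subsubsection{General Signals}

Theorem \ref{thm:general} gives a necessary condition on $(r_1,\ldots,r_n)$, valid for every network and every correlation among the signals. On strongly connected networks the condition is also sufficient when there are infinitely many actions. Theorem \ref{thm:barrier} gives the largest common rate for any set of actions. This replaces (\ref{eq:bdd}) by the exact value, for every finite group.

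\subsubsection{Independent Signals}

For conditionally independent signals, which may differ across agents, Theorem \ref{thm:indep} gives the whole region explicitly, for any set of actions. Each agent contributes the miss exponent of a one-sided test, and the network determines how the false alarm budgets of these tests are shared. As an application, Corollary \ref{cor:tiers} ties the speed of a fast tier to the number of slower agents that one of its members can reach through slower agents.

Section \ref{sec:general} treats general signals and Section \ref{sec:indep} treats independent signals. Section \ref{sec:conclusion} lists the cases that remain open.

\section{Analysis for General Signals}\label{sec:general}

Let $\Theta$ be a finite set of at least two states, and write $[n]=\{1,\ldots,n\}$. In state $\theta$ the signal profiles $X_t=(X_{t,1},\ldots,X_{t,n})$, $t\ge1$, are i.i.d.\ with law $p_\theta$. All the $p_\theta$ have the same finite support $\mathcal X$. The letter $q$ denotes a distribution on $\mathcal X$, and $q_U$ denotes its marginal on a set $U$ of agents. Logarithms are natural.

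Agent $j$ observes the agents in a set $N_j\subseteq[n]$. A \emph{chain} is a sequence of agents each of whom observes the next. The network is strongly connected if there is a chain from every agent to every other.

The action $A_{t,j}$ lies in a set $\mathcal A\supseteq\Theta$. It is a function of $X_{1,j},\ldots,X_{t,j}$, of the actions taken in $N_j$ before period $t$, and of a random seed independent of the state and the signals. The seed may be shared among the agents, although our strategies will not use it.

\begin{defn}
A vector $r\in[0,\infty)^n$ is \emph{achievable} if some strategy profile satisfies, for all $j$ and $\theta$,
\[
\liminf_{t\to\infty}-\frac1t\log P_\theta[A_{t,j}\ne\theta]\ \ge\ r_j .
\]
\end{defn}

Given $r$, we always number the agents so that $r_1\le\cdots\le r_n$. Ties may be ordered in any way.

Think of a set $S\subseteq[n-1]$ as the agents who use their actions to talk, while the others repeat a consensus action. For $j\notin S$, let $U_j(S)$ consist of $j$ and of all agents reached from $j$ by a chain whose members after $j$ lie in $S$. These are the agents whose signals $j$ can learn about.

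\begin{defn}\label{def:quiet}
Fix $r$ and $\theta$, and consider pairs $(S,q)$ with $S\subseteq[n-1]$. An \emph{alibi} for an agent $j\notin S$ is a $\theta$-quiet pair $(S',q')$ with $j\notin S'$ such that, writing $U=U_j(S)$,
\begin{equation}\label{eq:alibi}
U_j(S')=U,\qquad q'_U=q_U,\qquad D(q'\|p_\theta)<r_j .
\end{equation}
The pair $(S,q)$ is \emph{$\theta$-quiet} if every $j\notin S$ with $r_j\le D(q\|p_\theta)$ has an alibi.
\end{defn}

The definition is not circular. Call the number of agents $j\in[n]$ with $r_j\le D(q\|p_\theta)$ the \emph{level} of $q$. Pairs of level zero are quiet, and the alibis required of any other pair have a strictly lower level. In a quiet pair every $j\notin S$ has an alibi, since the pair itself serves when $D(q\|p_\theta)<r_j$.

In words, an alibi is a situation that looks to agent $j$ like the present one, and that is too likely in state $\theta$ for her to afford a dissent.

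\begin{thm}\label{thm:general}
On any network and for any set of actions, an achievable vector $r$ satisfies
\begin{equation}\label{eq:cond}
D(q\|p_{\theta'})\ge r_n
\end{equation}
for all $\theta\ne\theta'$ and all $\theta$-quiet pairs $(S,q)$. If the network is strongly connected and $\mathcal A$ is infinite, every vector satisfying this condition is achievable.
\end{thm}

We illustrate the theorem in the next two subsections, and prove it in Sections \ref{sub:converse} and \ref{sub:achieve}.

\subsection{Case Study: Two Agents}

Suppose that two agents observe each other. The pair $(\{1\},q)$ is $\theta$-quiet exactly when $D(q\|p_\theta)<r_2$. For these pairs, (\ref{eq:cond}) says that $r_2$ is at most the Chernoff information between $p_\theta$ and $p_{\theta'}$, as it would be if the signals were pooled.

The pair $(\emptyset,q)$ is $\theta$-quiet exactly when $D(q_1\|p_{\theta,1})<r_1$ and some $q'$ satisfies
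\[
q'_2=q_2,\qquad D(q'_1\|p_{\theta,1})<r_1,\qquad D(q'\|p_\theta)<r_2 .
\]
The middle requirement comes from the recursion. With correlated signals, the silence of the slower agent can make the data of the faster agent more surprising in state $\theta$, and so entitle her to dissent.

\subsection{The Social Learning Barrier Revisited}

When all the rates are equal, the recursion has a single step and the number of actions plays no role.

\begin{thm}\label{thm:barrier}
On any strongly connected network and for any set of actions, the largest rate that all agents can achieve together is
\begin{equation}\label{eq:barrier}
r^*=\min_{\theta\ne\theta'}\min_q\max\Big\{D(q\|p_{\theta'}),\ \max_jD(q_j\|p_{\theta,j})\Big\}.
\end{equation}
\end{thm}

Choosing $q=p_{\theta'}$ recovers (\ref{eq:bdd}). Moving $q$ slightly from $p_{\theta'}$ toward $p_\theta$ shows, by convexity, that $r^*<r_{\rm bdd}$ whenever $r_{\rm bdd}>0$. Thus no finite group attains (\ref{eq:bdd}). If all agents receive the same signal, (\ref{eq:barrier}) reduces to the rate of an isolated agent.

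In any equilibrium with geometric discounting on a strongly connected network, all agents learn at the same rate (\cite[Lem. 2]{hst}, \cite[Sec. 6]{brandl}). Hence $r^*$ also bounds the equilibrium rate of every agent.

\subsection{Proof of the Converse Part of Theorem \ref{thm:general}}\label{sub:converse}

Fix a strategy profile that achieves $r$, and fix a state $\theta$. We feed the profile with signals in two stages. Under the measure $Q^T_q$, the seed has its usual law, $X_1,\ldots,X_T$ have law $p_\theta$, and all later signal profiles have law $q$, everything being independent.

\begin{lem}\label{lem:change}
Let each event $E_t$ be determined by the seed and $X_1,\ldots,X_t$.

(a) If $\liminf_t-\frac1t\log P_\theta[E_t]>D(q\|p_\theta)$, then $Q^T_q[\bigcup_{t>T}E_t]\to0$ as $T\to\infty$.

(b) If $\liminf_tQ^T_q[E_t]>0$ for some $T$, then $\limsup_t-\frac1t\log P_{\theta'}[E_t]\le D(q\|p_{\theta'})$ for every $\theta'$.
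\end{lem}

{\it Proof:} For (a), choose $b>a>D(q\|p_\theta)$ and $K$ such that $P_\theta[E_t]\le Ke^{-bt}$ for all $t$. Let $G_c$ be the event that
\[
\sum_{s=T+1}^t\log\frac{q(X_s)}{p_\theta(X_s)}\le a(t-T)+c\quad\text{for all }t>T.
\]
The probability $\delta_c=1-Q^T_q[G_c]$ does not depend on $T$. By the strong law of large numbers it tends to zero as $c\to\infty$. A change of measure gives $Q^T_q[E_t\cap G_c]\le e^{a(t-T)+c}P_\theta[E_t]$, so
\[
Q^T_q\Big[\bigcup_{t>T}E_t\Big]\le\delta_c+Ke^{c-bT}\sum_{m\ge1}e^{-(b-a)m}.
\]
Let $T\to\infty$ and then $c\to\infty$.

For (b), consider the log-likelihood ratio of $Q^T_q$ to $P_{\theta'}$ over the first $t$ periods. Divided by $t$, it tends to $D(q\|p_{\theta'})$ in $Q^T_q$-probability. Hence, for every $\epsilon>0$,
\[
P_{\theta'}[E_t]\ge e^{-t(D(q\|p_{\theta'})+\epsilon)}\big(Q^T_q[E_t]-o(1)\big).\quad\Box
\]

We now extract the one-sided rules. For $j\in U\subseteq[n]$, consider the following modified play. The profile is followed through period $T$. Afterwards the agents in $U$ keep following their strategies, while all others are made to play $\theta$. Let $\tau(j,U)$ be the first period after $T$ in which $j$ does not play $\theta$, or $\infty$ if there is none.

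This rule can stop only to reject $\theta$. After period $T$ it reads only the signals of $U$. Therefore
\begin{equation}\label{eq:samelaw}
Q^T_q[\tau(j,U)<\infty]=Q^T_{q'}[\tau(j,U)<\infty]\quad\text{if }q_U=q'_U .
\end{equation}

Let $\sigma(S)$ be the first period after $T$ in which, in the true play, some agent outside $S$ does not play $\theta$. Let $F_j$ be the event that $\sigma(S)<\infty$ and $A_{\sigma(S),j}\ne\theta$.

Take $j\notin S$ and $U=U_j(S)$. Anyone observed by a member of $U$ lies either in $U$ or outside $S$. By induction on the period, the members of $U$ therefore act identically in the true and the modified play, up to and including period $\sigma(S)$. Consequently
\begin{equation}\label{eq:sandwich}
F_j\subseteq\{\tau(j,U_j(S))<\infty\}\subseteq\{\sigma(S)<\infty\}.
\end{equation}

\begin{lem}\label{lem:quiet}
If $(S,q)$ is $\theta$-quiet, then $Q^T_q[\sigma(S)<\infty]\to0$ as $T\to\infty$.
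\end{lem}

{\it Proof:} We use induction on the level of $q$. The event in question is the union of the $F_j$, $j\notin S$, so it suffices to treat each $F_j$.

If $D(q\|p_\theta)<r_j$, apply Lemma \ref{lem:change}(a) to $E_t=\{A_{t,j}\ne\theta\}$. This covers every $j$ when the level is zero.

Otherwise $j$ has an alibi $(S',q')$ of lower level. Put $U=U_j(S)=U_j(S')$. Applying (\ref{eq:sandwich}) to $S$, then (\ref{eq:samelaw}), then (\ref{eq:sandwich}) to $S'$, we obtain
\begin{align*}
Q^T_q[F_j]&\le Q^T_q[\tau(j,U)<\infty]\\
&=Q^T_{q'}[\tau(j,U)<\infty]\le Q^T_{q'}[\sigma(S')<\infty].
\end{align*}
The last term tends to zero by the induction hypothesis. $\Box$

Now let $(S,q)$ be $\theta$-quiet and let $\theta'\ne\theta$. Since $n\notin S$, Lemma \ref{lem:quiet} provides a $T$ with $Q^T_q[A_{t,n}=\theta]\ge1/2$ for all $t>T$. In state $\theta'$ the action $\theta$ is a mistake. Lemma \ref{lem:change}(b) then gives $r_n\le D(q\|p_{\theta'})$, which is (\ref{eq:cond}). $\Box$

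\subsection{Completing the Proof of Theorem \ref{thm:general}}\label{sub:achieve}

{\it Proof of the Achievability Part:} Let $r$ satisfy (\ref{eq:cond}). Epoch $m$ consists of periods $m^2+1,\ldots,(m+1)^2$. The protocol starts in a sufficiently late epoch $m_0$, and earlier actions are arbitrary.

In epoch $m$ the agents share a \emph{default} $d_m\in\Theta$, where $d_{m_0}$ is fixed in advance. Let $\hat q^m$ be the empirical distribution of $X_1,\ldots,X_{m^2}$. By the method of types \cite[Ch. 11]{ct},
\begin{equation}\label{eq:types}
P_\theta[D(\hat q^m\|p_\theta)\ge x]\le(m^2+1)^{|\mathcal X|}e^{-m^2x},\quad x\ge0 .
\end{equation}

{\it Communication.} The \emph{report} of an agent is the list of her first $m^2$ signals. Every agent starts the epoch \emph{silent}, holding only her own report. She may later become \emph{vocal}, and then stays so for the rest of the epoch.

Time is spent in \emph{rounds} of equal length. A silent agent plays $d_m$ throughout a round. A vocal agent opens the round with an action other than $d_m$, and then spells out all the reports she holds, together with the names of their owners. Those who observe her hold these reports from then on. Since $\mathcal A$ is infinite, two periods per round suffice.

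Suppose that the set $S$ of vocal agents is empty, or has not changed for $n$ rounds. Then each silent agent $j$ holds exactly the reports of $U=U_j(S)$. She therefore knows $U$ and $\hat q^m_U$. By (\ref{eq:alibi}), this is enough for her to tell whether she has an alibi for $(S,\hat q^m)$ with respect to the state $d_m$.

{\it Schedule.} In the \emph{turn} of an agent $j<n$, she becomes vocal if she is silent and has no alibi, and then $n$ rounds are played. Define sequences of turns by
\[
\Sigma_0=(\,),\qquad \Sigma_j=(\Sigma_{j-1},\,j,\,\Sigma_{j-1}).
\]
The epoch begins with $\Sigma_{n-1}$. Next comes the turn of agent $n$, who becomes vocal if she has no alibi. It is followed by $2n$ rounds, during which anyone who hears the report of agent $n$ becomes vocal from the next round on. At most $n2^n$ rounds are used, and they fit into the epoch when $m_0$ is large. Everyone plays $d_m$ in the remaining periods.

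If agent $n$ stays silent, nobody hears her report, and all set $d_{m+1}=d_m$. If she becomes vocal, then by strong connectivity everyone ends up with all the reports. In that case $d_{m+1}$ is the first minimizer of $\theta\mapsto D(\hat q^m\|p_\theta)$ in a fixed order. Either way the new default is common to all.

The analysis rests on three observations.

(i) \emph{At each turn of $j$, every silent agent $k<j$ has an alibi.}

Each turn of $j$ directly follows an execution of $\Sigma_{j-1}$. It therefore suffices to show, by induction on $j$, that after any execution of $\Sigma_j$ all silent agents $k\le j$ have alibis.

After the first copy of $\Sigma_{j-1}$ this holds for $k<j$. If $j$ is still silent after her turn, she has an alibi too, and nothing changes during the second copy. If she is vocal, the second copy restores the property for $k<j$.

(ii) \emph{If $j$ becomes vocal, then $D(\hat q^m\|p_{d_m})\ge r_j$.}

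Suppose that $D(\hat q^m\|p_{d_m})<r_j$. Consider a turn of $j$ at which she is silent and the vocal set is $S$. Any silent $k$ with $r_k\le D(\hat q^m\|p_{d_m})$ satisfies $k<j$, and so has an alibi by (i). Hence $(S,\hat q^m)$ is $d_m$-quiet. This pair is then an alibi for $j$, and she stays silent.

The only other way to become vocal is to hear the report of agent $n$. In that case agent $n$ became vocal in her own turn, so $D(\hat q^m\|p_{d_m})\ge r_n\ge r_j$.

(iii) \emph{If $D(\hat q^m\|p_\theta)<r_n$, then $d_{m+1}=\theta$, whatever $d_m$ is.}

If agent $n$ stays silent, then by (i) all silent agents have alibis, and $(S,\hat q^m)$ is $d_m$-quiet. Condition (\ref{eq:cond}) forces $d_m=\theta$, so $d_{m+1}=\theta$.

If agent $n$ becomes vocal, then $D(\hat q^m\|p_{d_{m+1}})\le D(\hat q^m\|p_\theta)<r_n$. Hence $([n-1],\hat q^m)$ is $d_{m+1}$-quiet, and (\ref{eq:cond}) again forces $d_{m+1}=\theta$.

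Now let $\theta$ be the true state and let $m>m_0$. Agent $j$ can make a mistake in epoch $m$ only if $d_m\ne\theta$, or if $d_m=\theta$ and she becomes vocal. By (iii) and (ii), the probability of this is at most
\[
P_\theta[D(\hat q^{m-1}\|p_\theta)\ge r_n]+P_\theta[D(\hat q^m\|p_\theta)\ge r_j].
\]
By (\ref{eq:types}), this sum is at most $2(m^2+1)^{|\mathcal X|}e^{-(m-1)^2r_j}$. Every period of the epoch satisfies $t\le(m+1)^2$, so agent $j$ learns at rate at least $r_j$. $\Box$

\subsection{Proof of Theorem \ref{thm:barrier}}

{\it Proof of the Converse Part:} Suppose that $(\rho,\ldots,\rho)$ is achievable with $\rho>r^*$. Let $\theta,\theta',q$ attain the minimum in (\ref{eq:barrier}). For each $j$ put
\[
q^{(j)}(x)=p_\theta(x)\,q_j(x_j)/p_{\theta,j}(x_j).
\]
This distribution has $j$th marginal $q_j$, and $D(q^{(j)}\|p_\theta)=D(q_j\|p_{\theta,j})<\rho$. Thus $(\emptyset,q^{(j)})$ has level zero and is an alibi for $j$. So $(\emptyset,q)$ is $\theta$-quiet while $D(q\|p_{\theta'})<\rho$, contradicting Theorem \ref{thm:general}.

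{\it Proof of the Achievability Part:} We keep the epochs, defaults and rounds of Section \ref{sub:achieve}. The report of agent $j$ is now only her own empirical distribution $\hat q^m_j$. It takes $O(\log m)$ bits, so a round can be played in $O(\log m)$ periods with two actions.

Agent $j$ is vocal from the start of the epoch if $D(\hat q^m_j\|p_{d_m,j})\ge r^*$. Otherwise she becomes vocal once she hears anyone. After $2n$ rounds, either all agents are silent and keep the default, or all of them hold all the reports. In the second case they adopt the first state $\theta$ with
\begin{equation}\label{eq:pass}
\max_jD(\hat q^m_j\|p_{\theta,j})<r^*,
\end{equation}
and they keep the default if there is no such state.

Suppose that $D(\hat q^m\|p_\theta)<r^*$. Then $\theta$ satisfies (\ref{eq:pass}) by data processing, and no other state does by (\ref{eq:barrier}). So if $d_m=\theta$, nobody is vocal, and if $d_m\ne\theta$, somebody is. In both cases $d_{m+1}=\theta$. The final estimate of Section \ref{sub:achieve} now applies, with every rate equal to $r^*$. $\Box$

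\section{Analysis for Independent Signals}\label{sec:indep}

In this section $p_\theta=\prod_jp_{\theta,j}$. For $x\ge0$ define
\[
\beta^j_{\theta\theta'}(x)=\min\{D(u\|p_{\theta'\!,j}):D(u\|p_{\theta,j})\le x\},
\]
where $u$ ranges over distributions of the signal of agent $j$. This is the best miss exponent at false alarm exponent $x$, for testing the null hypothesis $\theta$ against $\theta'$ from her signals \cite{hoeffding,blahut}. It is also the boundary of the ODR region of \cite{zmp} when the expected stopping time is unconstrained. The function is continuous, convex and nonincreasing.

\begin{thm}\label{thm:indep}
Let the signals be conditionally independent across agents, and let the network be strongly connected. For any set of actions, $r$ is achievable if and only if the following holds. For all $\theta\ne\theta'$, all $S\subseteq[n-1]$, and all $x\in[0,\infty)^n$ with
\begin{equation}\label{eq:budget}
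\sum_{k\in U_j(S)}x_k<r_j\quad\text{for every }j\notin S,
\end{equation}
we have
\begin{equation}\label{eq:sum}
\sum_{k=1}^n\beta^k_{\theta\theta'}(x_k)\ge r_n .
\end{equation}
\end{thm}

\begin{cor}\label{cor:complete}
On the complete network it suffices to check the $n$ sets $S=\{1,\ldots,m\}$, $0\le m<n$.
\end{cor}

We look at an example before giving the proofs.

\subsection{Case Study: A Slow Tier and a Fast Tier}

Let there be two states, and let each signal equal the state with probability $p\in(1/2,1)$. All the functions $\beta^j_{\theta\theta'}$ then coincide with a single function $\beta$. Write
\[
C=-\log\big(2\sqrt{p(1-p)}\big),\qquad K=(2p-1)\log\frac p{1-p}.
\]
The Chernoff information $C$ is the rate of an isolated agent, and $K=r_{\rm bdd}$. We have $\beta(0)=K$ and $\beta(C)=C$, and $\beta(x)=0$ exactly when $x\ge K$. Also
\begin{equation}\label{eq:tangent}
\beta(x)\ge2C-x,
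\end{equation}
because, by Jensen's inequality, the two divergences in the definition of $\beta$ sum to at least $2C$.

Fix a set $L$ of $\ell$ slow agents, $0<\ell<n$, who must learn at a rate $\rho\in(0,K)$. The other agents are fast, and must learn at a rate $R\ge\rho$. Let
\[
h=\max_{j\notin L}|U_j(L)|-1
\]
be the largest number of slow agents that one fast agent can reach through slow agents.

\begin{cor}\label{cor:tiers}
On any strongly connected network the following hold.

(a) Every achievable $R$ is at most $(h+1)K$.

(b) The rate $R=\frac h2\min\{\beta(\rho),C\}$ is achievable, provided that it is at least $\rho$.

(c) Suppose that $L$ induces a strongly connected subnetwork, that $\rho\ge C$, and that $\ell\beta(\rho)\ge K$. Then the largest achievable $R$ is exactly $\ell\beta(\rho)$.
\end{cor}

With $\rho=C$, part (c) gives $R=\ell C$. The fast agents then learn at the rate of someone who sees all the signals of the slow agents, and the slow agents lose nothing relative to isolation. In the example of \cite[footnote 8]{brandl}, the same speed is obtained from slow agents who never learn.

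For a numerical illustration, take an undirected cycle with $n=1000$, $\ell=500$, $p=0.9$ and $\rho=C\approx0.51$. No common rate can exceed $K\approx1.76$. If the slow agents are contiguous, the fast agents can learn at rate $500C\approx255$. If the two kinds alternate, their rate is at most $3K\approx5.3$.

\subsection{Proof of Theorem \ref{thm:indep}}

{\it Proof of the Converse Part:} Fix $\theta$ and $S$. Call a product distribution $q$ \emph{admissible} if the numbers $D(q_k\|p_{\theta,k})$ satisfy (\ref{eq:budget}). We show by induction on the level that $(S,q)$ is $\theta$-quiet for every admissible $q$.

Let $j\notin S$ with $r_j\le D(q\|p_\theta)$. Form $q'$ from $q$ by replacing $q_k$ with $p_{\theta,k}$ for every $k\notin U_j(S)$. Then $q'$ is admissible, it agrees with $q$ on $U_j(S)$, and $D(q'\|p_\theta)<r_j$. It has a lower level than $q$, so $(S,q')$ is quiet and is an alibi for $j$. This proves the claim.

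Given $x$ satisfying (\ref{eq:budget}), let $q_k$ attain $\beta^k_{\theta\theta'}(x_k)$. The product of the $q_k$ is admissible, and (\ref{eq:cond}) for this product is (\ref{eq:sum}).

{\it Proof of the Achievability Part:} We first check that the stated condition implies (\ref{eq:cond}). Since $p_\theta$ is a product, every $q$ and $U$ satisfy
\begin{equation}\label{eq:super}
\sum_{k\in U}D(q_k\|p_{\theta,k})\le D(q_U\|p_{\theta,U})\le D(q\|p_\theta).
\end{equation}
Let $(S,q)$ be $\theta$-quiet, and put $x_k=D(q_k\|p_{\theta,k})$. Each $j\notin S$ has an alibi $(S',q')$. Applying (\ref{eq:super}) to $q'$ and $U_j(S)$ gives (\ref{eq:budget}). By (\ref{eq:super}) for $\theta'$, and then by (\ref{eq:sum}),
\[
D(q\|p_{\theta'})\ge\sum_kD(q_k\|p_{\theta'\!,k})\ge\sum_k\beta^k_{\theta\theta'}(x_k)\ge r_n .
\]

It remains to run the protocol of Section \ref{sub:achieve} with few actions. Let each report be the agent's own empirical distribution, and redefine $\hat q^m$ as the product of the $n$ reports. The marginal $\hat q^m_U$ can still be computed from the reports of $U$, so observations (i)--(iii) hold unchanged. By (\ref{eq:super}), the redefinition does not increase $D(\hat q^m\|p_\theta)$, so (\ref{eq:types}) also remains true.

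A round now takes $O(\log m)$ periods with two actions. For large $m$, all $n2^n$ rounds fit into the $2m+1$ periods of the epoch. $\Box$

\subsection{Proofs of the Corollaries}

{\it Proof of Corollary \ref{cor:complete}:} Here $U_j(S)=S\cup\{j\}$. Let $(S,x)$ satisfy (\ref{eq:budget}). Let $j$ be the smallest agent outside $S$, and put $S_0=\{1,\ldots,j-1\}\subseteq S$. We check (\ref{eq:budget}) for $(S_0,x)$. The constraint of an agent outside $S$ has only been relaxed. For $k\in S\setminus S_0$, the new sum is at most $\sum_{i\in S}x_i<r_j\le r_k$. $\Box$

{\it Proof of Corollary \ref{cor:tiers}:} For (a), take $S=L$ and $x_k=K$ for all $k$. If $R>(h+1)K$, then (\ref{eq:budget}) holds while the sum in (\ref{eq:sum}) is zero.

For (b), let agent $n$ be a fast agent who attains $h$, and let $(S,x)$ satisfy (\ref{eq:budget}). Each of the $h$ slow agents $k\in U_n(L)$ is the end of a chain from $n$ through slow agents. Let $j$ be the last member of this chain outside $S$, so that $k\in U_j(S)$. If $j$ is slow, then $x_k<\rho$. Say that this happens for $h_1$ of the $h$ agents. The other $h-h_1$ lie in $U_n(S)$, so their $x_k$ sum to less than $R$. By (\ref{eq:tangent}),
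\[
\sum_k\beta(x_k)\ge h_1\beta(\rho)+2(h-h_1)C-R\ge2R-R=R .
\]

For (c), suppose first that some $R>\ell\beta(\rho)$ is achievable. Take $S=\emptyset$ and let each $x_j$ increase to $r_j$. This gives $R\le\ell\beta(\rho)+(n-\ell)\beta(R)$. Since $R>K$, the last term vanishes, a contradiction.

Now let $R=\ell\beta(\rho)$, so that $\rho<R\le\ell C$. Let agent $n$ be a fast agent who observes a slow one, and let $(S,x)$ satisfy (\ref{eq:budget}). If $L\not\subseteq S$, then by the strong connectivity of $L$ every slow agent lies in $U_j(S)$ for some slow $j\notin S$. So $x_k<\rho$ on $L$, and the sum in (\ref{eq:sum}) is at least $\ell\beta(\rho)$. If $L\subseteq S$, then $L\subseteq U_n(S)$, and by (\ref{eq:tangent}) the sum is at least $2\ell C-R\ge R$. $\Box$

{\it Discussion:} Taking $S=\emptyset$ in Theorem \ref{thm:indep} shows that achievable positive rates satisfy
\begin{equation}\label{eq:simple}
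\max_jr_j\le\sum_j\beta^j_{\theta\theta'}(r_j)\quad\text{for all }\theta\ne\theta'.
\end{equation}
Each agent's own rate is the false alarm exponent of her dissent, and the fastest rate is paid for by the sum of the miss exponents.

For independent signals, (\ref{eq:super}) shows that $r^*$ is the smallest, over $\theta\ne\theta'$, of the roots of $r=\sum_j\beta^j_{\theta\theta'}(r)$. When $r^*>0$, (\ref{eq:simple}) therefore implies that no agent can exceed the barrier unless another falls below it. Corollary \ref{cor:tiers}(c) shows that the sacrifice can be small. Hold about $\sqrt n$ connected agents at any fixed rate in $[C,K)$. All the others can then learn at a rate of order $\sqrt n$.

\section{Conclusion}\label{sec:conclusion}

We have characterized the rates at which coordinated agents on a strongly connected network can learn. The region is determined for independent signals with any set of actions, and for correlated signals with infinitely many actions. The largest common rate is determined in all cases.

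In two situations we have proved only the necessity of (\ref{eq:cond}). One is a network that is not strongly connected. The other is the combination of correlated signals, unequal rates and finitely many actions. There, transmitting the signals takes a time proportional to $t$, and the problem resembles hypothesis testing under communication constraints \cite{ac}.

Our strategies are coordinated and are not claimed to be equilibria. It would be interesting to know how much of the region can be reached by self-interested Bayesian agents, when a platform decides what each of them is allowed to see.

\begin{thebibliography}{99}
\bibitem{zmp} W. Zhang, G. V. Moustakides, and H. V. Poor, ``Opportunistic detection rules: Finite and asymptotic analysis,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, 2016.
\bibitem{brandl} F. Brandl, ``The social learning barrier,'' arXiv:2504.12136.
\bibitem{hmst} M. Harel, E. Mossel, P. Strack, and O. Tamuz, ``Rational groupthink,'' \emph{Quart. J. Econ.}, vol. 136, 2021.
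\bibitem{hst} W. Huang, P. Strack, and O. Tamuz, ``Learning in repeated interactions on networks,'' \emph{Econometrica}, vol. 92, 2024.
\bibitem{liu} S. L. Liu, ``Faster than autarky,'' arXiv:2612.00118, 2026.
\bibitem{rosp} O. Rospuskova, ``Learning faster by watching others,'' arXiv:2612.04712, 2026.
\bibitem{hoeffding} W. Hoeffding, ``Asymptotically optimal tests for multinomial distributions,'' \emph{Ann. Math. Statist.}, vol. 36, 1965.
\bibitem{blahut} R. E. Blahut, ``Hypothesis testing and information theory,'' \emph{IEEE Trans. Inf. Theory}, vol. 20, 1974.
\bibitem{lalitha} A. Lalitha and T. Javidi, ``Reliability of sequential hypothesis testing can be achieved by an almost-fixed-length test,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2016.
\bibitem{verdu} S. Verd\'u, ``On channel capacity per unit cost,'' \emph{IEEE Trans. Inf. Theory}, vol. 36, 1990.
\bibitem{hk} T. S. Han and K. Kobayashi, ``Exponential-type error probabilities for multiterminal hypothesis testing,'' \emph{IEEE Trans. Inf. Theory}, vol. 35, 1989.
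\bibitem{gp} J. Geanakoplos and H. Polemarchakis, ``We can't disagree forever,'' \emph{J. Econ. Theory}, vol. 28, 1982.
\bibitem{ct} T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd ed. Wiley, 2006.
\bibitem{ac} R. Ahlswede and I. Csisz\'ar, ``Hypothesis testing with communication constraints,'' \emph{IEEE Trans. Inf. Theory}, vol. 32, 1986.
\end{thebibliography}

\end{document}
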